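\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\emd}{\mathrm{EMD}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\inmis}{\mathtt{InMIS}}

\title{Truly-Subquadratic Earth Mover's Distance\\ from Random Greedy Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Beretta and Rubinstein: for costs in $[0,1]$, the Earth Mover's Distance (EMD) between two distributions of support size $n$ can be estimated within any constant additive error $\gamma$ in time $O(n^{2-\varepsilon(\gamma)})$.
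\begin{itemize}
\item The algorithm repeats one step $O(1/\gamma^2)$ times. It takes a random greedy independent set in the graph of violated dual constraints, raises the potentials in that set, and lowers all the others. It uses no augmenting paths and no matching subroutine.
\item Beyond elementary probability, the proof needs only linear programming duality for the assignment problem. It gives the explicit exponent $\varepsilon(\gamma)=2^{-O(1/\gamma^2)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability distributions on a metric space $(\mathcal M,d)$. Their \emph{Earth Mover's Distance} is the least average cost of transporting one to the other:
\[
\emd(\mu,\nu)=\min\left\{\E_{(x,y)\sim\zeta}[d(x,y)] \;\middle|\; \zeta \text{ has marginals } \mu \text{ and } \nu\right\}.
\]
If both supports have size $n$, this quantity depends on $n^2$ distances. Beretta and Rubinstein \cite{BR24} showed that a polynomially small fraction of them is enough for an additive approximation. We give a simpler proof of their main theorem.

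\begin{theorem}[Main Theorem]\label{thm:main}
For every constant $\gamma>0$ there are a constant $\varepsilon>0$ and an algorithm with the following guarantee. It is given query access to $d:\mathcal M^2\to[0,1]$ and sample access to distributions $\mu,\nu$, each supported on at most $n$ points. It draws $O(n)$ samples, runs in time $O(n^{2-\varepsilon})$, and with high probability outputs
\[
\widehat{\emd}\in[\emd(\mu,\nu)\pm\gamma].
\]
One can take $\varepsilon=2^{-O(1/\gamma^2)}$, and $d$ need not be a metric.
\end{theorem}

The statement in \cite{BR24} has $\tilde O(n)$ samples and leaves $\varepsilon$ unspecified. The two companion results in the introduction of that paper also follow from our proof.

\paragraph{Distributions with large support.}
In a metric space, it suffices that $\mu$ and $\nu$ are close to distributions of small support.

\begin{corollary}\label{cor:general}
Let $d$ be a metric. In Theorem~\ref{thm:main}, assume only that $\emd(\mu,\mu')\le\xi$ and $\emd(\nu,\nu')\le\xi$ for some unknown $\mu',\nu'$ of support size at most $n$. Then the conclusion holds with error $4\xi+\gamma$.
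\end{corollary}

\paragraph{Matching under a budget.}
In the graph version of the theorem the costs are unbounded.

\begin{theorem}[Main Theorem, graph version]\label{thm:budget}
For every constant $\gamma>0$ there are a constant $\varepsilon>0$ and an $O(n^{2-\varepsilon})$-time algorithm with the following guarantee. It is given a budget $B\ge0$ and query access to the non-negative edge-cost matrix of an $n$-vertex bipartite graph. With high probability it estimates, within $\pm\gamma n$, the largest size of a matching of cost at most $B$.
\end{theorem}

\subsection{Related Work}

\paragraph{The original proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{BR24}. It simulates one scale of the Gabow--Tarjan algorithm \cite{GT89}, using approximately maximal sets of augmenting paths and approximately maximal forests, and it bounds the number of vertices at which the invariants fail. The simulation calls two theorems of Bhattacharya, Kiss and Saranurak \cite{BKS23}: an oracle for large matchings in hidden induced subgraphs, and a sublinear version of McGregor's augmentation procedure \cite{McG05}. We use none of these components. We do keep the plan of \cite{BKS23,BR24}: run a template with constantly many rounds, represent each round by an oracle that calls the previous one, and use a preprocessed sample to limit those calls.

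\paragraph{Greedy independent sets and matchings.}
Veldt \cite{Vel24}, building on Ailon, Charikar and Newman \cite{ACN08}, proved that the complement of a random greedy maximal independent set (MIS) is a $2$-approximate vertex cover in expectation. Lemma~\ref{lem:symmetry} is his symmetry argument. Assadi et al.\ \cite{ABKNS24} and McGregor \cite{McG26} obtain constant-factor matchings from the same process. We use it as the direction of a dual update, and analyze the update by the standard argument for gradient descent (see, e.g., \cite{Zin03}).

\paragraph{Local simulation of the greedy process.}
The recursive membership test for the greedy MIS is due to Nguyen and Onak \cite{NO08} and was analyzed by Yoshida, Yamamoto and Ito \cite{YYI12}. Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM24,DMM26} found a supermartingale analysis. The proof of Lemma~\ref{lem:inspections} is their argument, started from pairs that need not be edges. Lemma~\ref{lem:candidates} is a variant of the known fact that a random prefix of the process leaves a sparse graph \cite{BFS12}. What we believe to be new is the update rule of Algorithm~\ref{alg:template} and the filter of Algorithm~\ref{alg:oracle}, which together make these tools sufficient.

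\paragraph{Other sublinear results.}
Azarmehr, Behnezhad, Roghani and Rubinstein \cite{ABRR25} showed that $\varepsilon$ must tend to $0$ with $\gamma$. Cohen and Roghani \cite{CR26} simulate a first-order method locally to estimate bipartite matching size with $\Delta^{O(1/\gamma)}$ queries, where $\Delta$ is the maximum degree. That bound is not sublinear for dense graphs.

\section{Technical Overview}

Sampling turns EMD into an assignment problem. We are given sets $V_0,V_1$ of size $n$ and query access to costs $c:V_0\times V_1\to[0,1]$, and we want the minimum cost $\opt$ of a perfect matching. All our results follow from the next theorem.

\begin{theorem}\label{thm:assignment}
Fix $\eta>0$ with $1/\eta$ an integer, and let $T=1/\eta^2$. There is an algorithm that runs in time $O(n^{2-2^{-T}}\log n)$ and with high probability estimates $\opt$ within $\pm5\eta n$.
\end{theorem}

\paragraph{The template.}
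We keep only a dual solution $\varphi$. In each round we take a random greedy MIS of the graph of pairs with $\varphi(u)+\varphi(v)>c(u,v)$. We add $\eta$ to $\varphi$ on the MIS and subtract $\eta$ elsewhere. A violated pair never has both ends raised, so $\varphi$ stays almost feasible. A symmetry of the greedy process shows that, while the dual value is too small, $\varphi$ moves toward an optimal dual solution in expectation.

\paragraph{The implementation.}
To estimate the dual value we only need $\varphi$ at a few random vertices, so we test membership in the MIS recursively. The obstacle is that listing the neighbors of a single vertex seems to require every potential of the previous round. We therefore run the first $k$ greedy steps explicitly. This gives each vertex $w$ a known bound $b(w)$ that $\varphi(w)$ must obey if $w$ is to join the MIS. When looking for neighbors we skip $w$ unless it would be a neighbor with potential $b(w)$. A membership test then needs only $O(n/k)$ potentials on average.

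\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:template} analyzes the template, and Section~\ref{sec:implementation} implements it and proves Theorem~\ref{thm:assignment}. The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:emd}. Section~\ref{sec:budget} treats unbounded costs.

\section{Preliminaries}\label{sec:prelim}

Let $V=V_0\cup V_1$ and $N=2n$. Two vertices are \emph{opposite} if they lie on different sides, and we then set $c(v,u)=c(u,v)$. A \emph{potential} is a function $V\to\mathbb R$, and $[a\pm b]$ is the interval $[a-b,a+b]$. Samples, cost queries and arithmetic operations take unit time. Hidden constants in time and sample bounds may depend on the accuracy parameters. ``With high probability'' (whp) means with probability $1-O(n^{-a})$, for any constant $a$ chosen in advance.

\begin{fact}[Duality]\label{fact:dual}
There is a potential $\varphi^*:V\to[-1,1]$ with $\sum_v\varphi^*(v)=\opt$ and $\varphi^*(u)+\varphi^*(v)\le c(u,v)$ for all opposite $u,v$.
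\end{fact}

Apart from the range, this is strong duality for the assignment problem. For the range, shift the two sides by opposite constants so that $\max_{V_0}\varphi^*=1$. Feasibility gives $\varphi^*\le0$ on $V_1$. The edges of an optimal matching are tight, so $\varphi^*\ge0$ on $V_0$ and $\varphi^*\ge-1$ on $V_1$.

\begin{definition}[Violation graph]
For a potential $\varphi$, the graph $G_\varphi$ on $V$ joins opposite vertices $u,v$ when $\varphi(u)+\varphi(v)>c(u,v)$.
\end{definition}

\begin{definition}[Random greedy MIS]
Given a graph on $V$, start with $I=\emptyset$ and process the vertices, one per step, in a uniformly random order $\pi$. A vertex is \emph{alive} while it is unprocessed and has no neighbor in $I$. A vertex joins $I$ if it is alive when its turn comes.
\end{definition}

We will repeatedly use that, given the steps so far, all unprocessed vertices are equally likely to be next.

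\begin{lemma}[After \cite{Vel24}]\label{lem:symmetry}
Let $I$ be the random greedy MIS of a fixed graph on $V$. If $h:V\to\mathbb R$ satisfies $h(u)+h(v)\ge0$ for every edge $uv$, then $\E\sum_{v\notin I}h(v)\ge0$.
\end{lemma}
\begin{proof}
Say that $u$ \emph{kills} its neighbor $v$ if both are alive when the turn of $u$ comes. Each vertex outside $I$ is killed exactly once, and no vertex of $I$ is killed. Whenever $u$ and $v$ are both alive, they are equally likely to be next. So the events ``$u$ kills $v$'' and ``$v$ kills $u$'' have the same probability $x_{uv}$, and
\[
\E\sum_{v\notin I}h(v)=\sum_{\text{edges }uv}x_{uv}\,\bigl(h(u)+h(v)\bigr)\ge0.\qedhere
\]
\end{proof}

\section{A Template Algorithm}\label{sec:template}

In this section we ignore running time.

\begin{algorithm}[ht]
\caption{Template algorithm.}\label{alg:template}
Set $T=1/\eta^2$ and $\varphi_0\equiv0$. For $t=0,\dots,T-1$:
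\begin{itemize}
\item Let $I_t$ be the random greedy MIS of $G_{\varphi_t}$, for a fresh random order $\pi_t$.
\item Set $\varphi_{t+1}(v)=\varphi_t(v)+\eta$ for $v\in I_t$, and $\varphi_{t+1}(v)=\varphi_t(v)-\eta$ for $v\notin I_t$.
\end{itemize}
\textbf{Output:} $X=2\varphi_t(v)$, for independent uniform $t\in\{0,\dots,T-1\}$ and $v\in V$.
\end{algorithm}

\begin{lemma}\label{lem:template}
The output of Algorithm~\ref{alg:template} satisfies $|X|\le2/\eta$ and $\E X\in[\opt/n\pm2\eta]$.
\end{lemma}
\begin{proof}
The first claim holds because $|\varphi_t(v)|\le\eta T=1/\eta$. Let $\Phi_t=\sum_v\varphi_t(v)$ and $\bar\Phi=\frac1T\sum_{t<T}\E\Phi_t$, so that $\E X=\bar\Phi/n$.

\emph{Upper bound.} We claim that $\varphi_t(u)+\varphi_t(v)\le c(u,v)+2\eta$ for all $t$ and all opposite $u,v$. This holds for $t=0$. If $uv$ is an edge of $G_{\varphi_t}$, at most one of its ends is in $I_t$, so the sum does not increase in round $t$. Otherwise the sum is at most $c(u,v)$ and increases by at most $2\eta$. Summing the claim over an optimal matching gives $\Phi_t\le\opt+2\eta n$.

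\emph{Lower bound.} Let $h_t=\varphi_t-\varphi^*$, with $\varphi^*$ from Fact~\ref{fact:dual}. Since $\sum_v h_t(v)=\Phi_t-\opt$, expanding the square gives
\[
\|h_{t+1}\|_2^2=\|h_t\|_2^2+2\eta(\Phi_t-\opt)+\eta^2N-4\eta\sum_{v\notin I_t}h_t(v).
\]
Every edge $uv$ of $G_{\varphi_t}$ has $\varphi_t(u)+\varphi_t(v)>c(u,v)\ge\varphi^*(u)+\varphi^*(v)$, that is, $h_t(u)+h_t(v)>0$. By Lemma~\ref{lem:symmetry}, the last sum has non-negative expectation given $\varphi_t$. Take expectations, sum over $t<T$, and use $\|h_0\|_2^2\le N$:
\[
0\le\E\|h_T\|_2^2\le N+2\eta T(\bar\Phi-\opt)+\eta^2TN=4n+\tfrac2\eta(\bar\Phi-\opt).
\]
Hence $\bar\Phi\ge\opt-2\eta n$.
\end{proof}

\section{Implementing the Template in Sublinear Time}\label{sec:implementation}

We now sample $X$ from its exact distribution in subquadratic expected time.

\subsection{Implementing One Round}

Fix a potential $\varphi$ and an integer $1\le k\le N$. Let $I$ be the greedy MIS of $G_\varphi$ for a random order $\pi$. Algorithm~\ref{alg:oracle} tests membership in $I$ while evaluating $\varphi$ at few vertices.

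\begin{algorithm}[ht]
\caption{Membership oracle for $I$.}\label{alg:oracle}
\textbf{Preprocessing.} Draw $\pi$ and let $P$ be its first $k$ vertices. Evaluate $\varphi$ on $P$ and run the first $k$ greedy steps to find $I\cap P$. For every $w\in V$ store
\[
b(w)=\min\{c(p,w)-\varphi(p) \mid p\in I\cap P \text{ opposite to } w\},\qquad \min\emptyset=\infty.
\]
Call $w$ a \emph{candidate} for $v$ if they are opposite and $c(v,w)-\varphi(v)<b(w)$.

\medskip
\textbf{Query} $\inmis(v)$:
\begin{enumerate}
\item If $v\in P$, return the stored answer.
\item Evaluate $\varphi(v)$. If $\varphi(v)>b(v)$, return false.
\item Go through the candidates $w\notin P$ for $v$ that precede $v$, in the order $\pi$, and \emph{inspect} each one as follows. Evaluate $\varphi(w)$. If $\varphi(v)+\varphi(w)>c(v,w)$, call $\inmis(w)$, and if that call returns true, return false.
\item Return true.
\end{enumerate}
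\end{algorithm}

\paragraph{Correctness.}
A vertex $v\notin P$ is in $I$ exactly when no earlier neighbor is in $I$. It has a neighbor in $I\cap P$ exactly when $\varphi(v)>b(v)$, which line 2 detects. In particular, every $w\in I\setminus P$ has $\varphi(w)\le b(w)$. If such a $w$ is a neighbor of $v$, then $c(v,w)-\varphi(v)<\varphi(w)\le b(w)$, so $w$ is a candidate for $v$. By induction along $\pi$, line 3 stops at the first earlier neighbor of $v$ in $I$, if there is one, and $\inmis$ is correct.

\paragraph{Running time.}
Fix a vertex $w$. Let $C(w)$ be the set of vertices that are alive after step $k$ and have $w$ as a candidate. Let $Q(w)$ be the total number of inspections of $w$, at all depths of the recursion, when $\inmis$ is started once from every vertex. We bound these two quantities in turn.

\begin{lemma}\label{lem:candidates}
$\E|C(w)|\le2N/k$.
\end{lemma}
\begin{proof}
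Give each vertex $v$ opposite to $w$ the \emph{key} $c(v,w)-\varphi(v)$. Let $C_i$ consist of those that, after step $i$, are alive and have a key smaller than every key in the current independent set. These sets shrink with $i$, and $C_k=C(w)$.

List $C_i$ by non-increasing key. If its $j$-th vertex is processed next, that vertex joins $I$, and the first $j$ vertices of the list all drop out. So the expected number that drop out is at least $(1+\dots+|C_i|)/N\ge|C_i|^2/(2N)$. For $m_i=\E|C_i|$ this gives
\[
m_i-m_{i+1}\ge\frac{\E[|C_i|^2]}{2N}\ge\frac{m_i^2}{2N}\ge\frac{m_im_{i+1}}{2N}.
\]
If $m_k>0$, then $1/m_{i+1}-1/m_i\ge1/(2N)$ for all $i<k$, and so $1/m_k\ge k/(2N)$.
\end{proof}

\begin{lemma}[After \cite{DMM26}]\label{lem:inspections}
$\E\,Q(w)\le\frac12\E|C(w)|\le N/k$.
\end{lemma}
\begin{proof}
Condition on the first $k$ steps. Assume $w\notin P$, since otherwise $Q(w)=0$. An inspection of $w$ is identified by its \emph{query path} $(v_0,v_1,\dots,v_\ell)$, where $v_0=w$ and $v_1,\dots,v_\ell$ is the stack of calls to $\inmis$, innermost first. Here $v_1\in C(w)$, and $v_jv_{j+1}$ is an edge for $j\ge1$. Moreover, for $j\ge0$, the vertex $v_{j+1}$ is still alive when the turn of $v_j$ comes, since otherwise $\inmis(v_{j+1})$ would have returned before reaching $v_j$.

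We count these paths while revealing the rest of $\pi$. We keep a set of \emph{open} paths $(\dots,u,v)$, each with $u$ unprocessed and $v$ alive. Initially these are the pairs $(w,v)$ with $v\in C(w)$. In each step, an open path $(\dots,u,v)$ is treated as follows.
\begin{itemize}
\item If $u$ is processed, the path becomes \emph{complete}, and we open $(\dots,u,v,z)$ for every neighbor $z$ of $v$ that is alive after this step.
\item If $v$, or an alive neighbor of $v$ other than $u$, is processed, then $v$ stops being alive and we discard the path.
\item Otherwise $v$ stays alive and the path stays open.
\end{itemize}
By induction on its length, every query path is opened and later becomes complete.

Give weight $1$ to each open path and weight $2$ to each complete path. Consider an open path $(\dots,u,v)$, and let $a$ be the number of alive neighbors of $v$ other than $u$. One choice of the next vertex completes the path, which adds at most $a+1$ to the total weight. Another $a+1$ choices discard it, which subtracts $1$. All choices are equally likely, so the expected total weight never increases. The total weight starts at $|C(w)|$ and ends at $2Q(w)$ or more. Averaging over the first $k$ steps and applying Lemma~\ref{lem:candidates} finishes the proof.
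\end{proof}

Let $\varphi'$ be the next potential, equal to $\varphi+\eta$ on $I$ and to $\varphi-\eta$ elsewhere. We evaluate $\varphi'(v)$ by evaluating $\varphi(v)$ and calling $\inmis(v)$.

\begin{lemma}\label{lem:round}
Suppose that evaluating $\varphi(w)$ takes time $\tau(w)$, which does not depend on $\pi$, and let $S=N+\frac1N\sum_w\tau(w)$. Then preprocessing takes expected time $O(kS)$, and evaluating $\varphi'$ at a uniformly random vertex takes expected time $O(SN/k)$.
\end{lemma}
\begin{proof}
Preprocessing evaluates $\varphi$ at $k$ vertices, each uniformly distributed, and does $O(kN)$ further work.

Now evaluate $\varphi'$ once at every vertex. Then $\varphi(w)$ is evaluated at most $2+2Q(w)$ times, and $\inmis(w)$ is called at most $1+Q(w)$ times. Apart from evaluations and recursive calls, a call takes time $O(N)$, because one cost query decides whether a vertex is a candidate. The total time is therefore $O\bigl(\sum_w(1+Q(w))(N+\tau(w))\bigr)$. By Lemma~\ref{lem:inspections} its expectation is $O((N/k)\cdot NS)$. Dividing by $N$ gives the claim.
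\end{proof}

\subsection{Implementing All Rounds}

\begin{proof}[Proof of Theorem~\ref{thm:assignment}]
Let $\delta=2^{-T}$. For $t=0,\dots,T-1$ in turn, run the preprocessing of Algorithm~\ref{alg:oracle} on $\varphi_t$, with the order $\pi_t$ and with $k_t=\lceil N^{1-2^t\delta}\rceil$. This turns a procedure for evaluating $\varphi_t$ into one for $\varphi_{t+1}$.

Let $S_t$ be $N$ plus the expected time to evaluate $\varphi_t$ at a uniformly random vertex, so $S_0=O(N)$. Queries are deterministic and leave the stored data unchanged. Hence $\varphi_t$ and all its evaluation times are determined by $\pi_0,\dots,\pi_{t-1}$, which are independent of $\pi_t$. We apply Lemma~\ref{lem:round} conditionally on these orders and then average, as its bounds are linear in $S$. This gives $S_{t+1}=O(S_t\,N^{2^t\delta})$, and so
\[
S_t=O\bigl(N^{1+(2^t-1)\delta}\bigr)=O(N^{2-\delta})\qquad\text{for all } t\le T.
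\]
The preprocessing of round $t$ takes expected time $O(k_tS_t)=O(N^{2-\delta})$. Thus we can sample the output $X$ of Algorithm~\ref{alg:template} in expected time at most $R=O(N^{2-\delta})$.

Stop a run after time $R/\eta^2$ and output $0$ in that case. By Markov's inequality this happens with probability at most $\eta^2$. Since $|X|\le2/\eta$, it changes the mean by at most $2\eta$, so by Lemma~\ref{lem:template} the mean lies in $[\opt/n\pm4\eta]$. By Hoeffding's inequality, the average of $O(\eta^{-4}\log n)$ independent runs lies in $[\opt/n\pm5\eta]$ whp. We return $n$ times this average.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:general}}\label{sec:emd}

As in \cite{BR24}, we pass to empirical distributions. Let $\eta=1/\lceil9/\gamma\rceil$. Draw $m=n/\eta^2$ samples from each of $\mu$ and $\nu$, and let $\hat\mu,\hat\nu$ be the empirical distributions. Take the two lists of samples as $V_0$ and $V_1$, with costs given by $d$. The assignment linear program has an integral optimum, so $\emd(\hat\mu,\hat\nu)=\opt/m$. Theorem~\ref{thm:assignment} estimates this value within $5\eta$ whp, in time $O(n^{2-\varepsilon})$ for $\varepsilon=2^{-T-1}=2^{-O(1/\gamma^2)}$. It remains to bound the sampling error.

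\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each subset $A$ of the support of $\mu$, Hoeffding's inequality gives $\Pr[\hat\mu(A)-\mu(A)>\eta]\le e^{-2n}$. There are at most $2^n$ such subsets, so the total variation distance $\tv(\mu,\hat\mu)$ is at most $\eta$, except with probability at most $e^{-n}$. The same holds for $\nu$.

Changing one marginal by $\eta$ in total variation changes EMD by at most $\eta$. Indeed, we can give an optimal coupling the new marginal by altering one coordinate with probability at most $\eta$, and costs lie in $[0,1]$. The total error is therefore at most $7\eta\le\gamma$. No property of $d$ other than its range was used.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
For the analysis, extend the samples $x_i\sim\mu$ to independent pairs $(x_i,x_i')$ from an optimal coupling of $\mu$ and $\mu'$. Let $\hat\mu'$ be the empirical distribution of the $x_i'$. Whp we have $\tv(\mu',\hat\mu')\le\eta$ as above, and $\frac1m\sum_i d(x_i,x_i')\le\xi+\eta$ by Hoeffding's inequality. The triangle inequality for EMD then gives
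\[
\emd(\mu,\hat\mu)\le\emd(\mu,\mu')+\emd(\mu',\hat\mu')+\emd(\hat\mu',\hat\mu)\le2\xi+2\eta.
\]
The same holds for $\nu$, so the total error is at most $4\xi+9\eta\le4\xi+\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:budget}}\label{sec:budget}

Add isolated vertices so that each side has $n$ vertices, and give non-edges cost $\infty$. Let $K(B)$ be the largest size of a matching of cost at most $B$. Let $f(j)$ be the least cost of a matching of size $j$, for those $j$ for which one exists. The function $f$ is convex: given matchings of sizes $j-1$ and $j+1$, exchanging edges along a suitable path of their symmetric difference gives two matchings of size $j$ with the same total cost. We assume that $n$ is large, since instances of constant size can be solved exactly.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Write $K=K(B)$ and let $\eta=1/\lceil7/\gamma\rceil$. If $B=0$, replace all positive costs by $1$. Then $K=n-\opt$ and Theorem~\ref{thm:assignment} applies. Otherwise rescale the costs so that $B=n$, and for $z\ge0$ consider the Lagrangian
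\[
g(z)=\max_j\,\bigl(j+z\,(n-f(j))\bigr)\ge K.
\]
For $z>0$, let $\opt_z$ be the value of the assignment problem with costs $\min(zc,1)$. Then $n-\opt_z$ is the maximum of $|M|-z\,c(M)$ over all matchings $M$. So $g(z)=(1+z)n-\opt_z$, which Theorem~\ref{thm:assignment} estimates within $5\eta n$.

We claim that $g(z^*)\le K+1$ for some $z^*\in[0,1]$. If there is no matching of size $K+1$, take $z^*=0$. Otherwise $f(K)\le n<f(K+1)$, and we take $z^*=1/(f(K+1)-f(K))$. By convexity the maximum in $g(z^*)$ is attained at $j=K+1$, so $g(z^*)\le K+1\le n$. The term $j=0$ gives $z^*n\le g(z^*)$, so $z^*\le1$.

Raising $z$ by at most $\eta$ raises $g$ by at most $\eta n$. Hence the minimum of $g$ over $\{\eta,2\eta,\dots,1\}$ lies in $[K,K+1+\eta n]$. The smallest of the $1/\eta$ estimates is therefore within $6\eta n+1\le\gamma n$ of $K$.
\end{proof}

\paragraph{Matching with outliers.}
Theorem 3 of \cite{BR24}, the intermediate result from which the main theorem is derived there, returns a cost estimate together with an oracle for the edges of a matching. Our algorithm never builds a matching, so it does not supply that oracle, which is not part of Theorem~\ref{thm:main} or Theorem~\ref{thm:budget}. The cost estimate does follow. As in \cite{BR24}, we find the right scale by binary search over sampled costs.

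\begin{corollary}
Fix $0\le\alpha<\beta\le1$. Suppose that $\alpha n$ and $\beta n$ are integers and that a matching of size $\beta n$ exists. For some constant $\varepsilon>0$, one can find in time $O(n^{2-\varepsilon})$ a value $\hat c$ such that $f(\alpha n)\le\hat c\le f(\beta n)$ whp.
\end{corollary}
\begin{proof}
Let $\theta=(\beta-\alpha)/5$. To test a budget $B$, estimate $K(B)$ within $\theta n$ by Theorem~\ref{thm:budget}, and \emph{accept} if the estimate is at least $(\alpha+\theta)n$. Whp, an accepted budget is at least $f(\alpha n)$, and a budget with $K(B)\ge(\alpha+2\theta)n$ is accepted.

Sample $O(n\log n)$ entries of the cost matrix. For each finite sampled cost $x$, list the budgets $i\theta nx$ with $1\le i\le\lceil1/\theta\rceil$. Order the edges of a cheapest matching of size $\beta n$ by increasing cost. Whp the sample contains the $j$-th of them for some $j$ between $(\alpha+2\theta)n$ and $(\alpha+4\theta)n$. Let $x$ be its cost, and let $s\le nx$ be the cost of the first $j$ edges. The list contains some $B^*\in[s,s+\theta nx]$. At least $\theta n$ edges come after the $j$-th, so $B^*\le f(\beta n)$. Also $K(B^*)\ge j$, so every tested budget $B\ge B^*$ is accepted. Binary search in the sorted list thus finds an accepted budget $\hat c\le B^*$ with $O(\log n)$ tests.
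\end{proof}

\end{document}
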